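\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Constant-Scale Shapes from Repulsive Forces by Guessing and Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luchsinger, Schweller, and Wylie showed that the two-handed tile assembly model with negative glues can build any finite connected shape $S$ at constant scale, with constant-size garbage, from $O(K(S)/\log K(S))$ tile types, where $K$ denotes Kolmogorov complexity. We give a short, self-contained proof of this theorem in the same model and at the same temperature. It uses one mechanism: a gadget needs one extra unit of strength to attach, and later cancels that unit, so that it can leave whenever nothing rests on it. With this mechanism the system guesses a path, checks it, undoes wrong guesses, and removes its workspace. The scale factor is $22$.
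\end{abstract}

\section{Introduction}

How few tile types suffice to build a given shape $S$? If the shape may be scaled freely, Soloveichik and Winfree~\cite{SW} showed that the answer is $\Theta(K(S)/\log K(S))$. Their scale factor is large, because the computation of $S$ remains inside the finished assembly. Later work lowered the scale in models that can dispose of a computation. Demaine, Patitz, Schweller, and Summers~\cite{DPSS} reached logarithmic scale using stages and an enzyme that dissolves tiles. Schiefer and Winfree~\cite{SchW} reached constant scale by coupling tiles to a chemical reaction network.

Luchsinger, Schweller, and Wylie~\cite{LSW} obtained constant scale, namely $24$, with static tiles in the two-handed assembly model (2HAM) with repulsive glues. They also gave a matching lower bound on the number of tile types. Their construction, the only one we know of, runs the fuel-efficient Turing machine of Schweller and Sherman~\cite{SS} to print a route through the shape. Separate families of gadgets then cover the tape, read it, carry each instruction along the route, extend and turn the route, shorten the tape, and fill in the shape. Here we reprove their theorem without that machine and without those gadgets.

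\textbf{Our Approach.}
The definition of unique assembly in~\cite{LSW} asks that every large producible assembly be able to grow into the target. A wrong guess is therefore harmless if it can be undone. We let a path grow in arbitrary directions and use the path itself as the tape of a Turing machine that checks those directions. All gadgets obey the same attachment rule and the same detachment rule, so two short lemmas describe every reaction, including those of partly formed gadgets. The price is speed. Our system can guess wrongly and can lose work, whereas that of~\cite{LSW} is designed to move steadily forward. Neither theorem bounds the running time.

\textbf{Additional Related Work.}
Following a Hamiltonian cycle of the doubled shape with rotated square blocks is due to Summers~\cite{Sum}, and the route in~\cite{LSW} is such a cycle. Storing many bits in each tile type goes back to Adleman, Cheng, Goel, and Huang~\cite{ACGH}. Doty, Kari, and Masson~\cite{DKM} use repulsion to discard old rows of a computation, and~\cite{SS} uses it to replace single tape symbols. Molecular computations that can step backward appear in Reif, Sahu, and Yin~\cite{RSY} and in the polymer stack machines of Qian, Soloveichik, and Winfree~\cite{QSW}. Placing the binding glues of a gadget at the two ends of a path, so that incomplete copies cannot bind, is a standard device in two-handed assembly.

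\textbf{Paper layout.}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:overview} outlines the construction. Section~\ref{sec:verify} describes the computation, Section~\ref{sec:gadgets} the gadgets, and Section~\ref{sec:reactions} their reactions. The theorem is stated and proved in Section~\ref{sec:shapes}.

\section{Definitions and Model}\label{sec:model}

We use the definitions of~\cite{LSW}.

\subsection{The 2HAM with Negative Glues}

\textbf{Tiles and Assemblies.}
A \emph{tile} is a unit square with a glue on each side. Tiles do not rotate. Each glue has an integer \emph{strength}, which may be negative. Two abutting sides with the same glue form a \emph{bond} of that strength, and different glues do not interact. An \emph{assembly} is a finite set of tiles at distinct points of $\mathbb Z^2$, taken up to translation. The strength of a cut is the total strength of the bonds crossing it.

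\textbf{Combining and Breaking.}
A \emph{system} $(T,\tau)$ consists of a finite set $T$ of tile types and a temperature $\tau$. Two assemblies can \emph{combine} if they can be placed without overlap so that the cut between them has strength at least $\tau$. An assembly can \emph{break} along a cut of strength less than $\tau$, provided each side is connected by positive bonds. It is \emph{stable} if every cut has strength at least $\tau$.

\textbf{Producibility.}
The \emph{producible} assemblies are those obtained from single tiles of $T$ by combining and breaking. As in~\cite{LSW,DKM}, an unstable assembly may combine before it breaks, and our construction uses this. A producible assembly is \emph{terminal} if it is stable and combines with no producible assembly. We write $A\to B$ if $A$ can be turned into $B$ by a sequence of steps, each of which combines with a producible assembly or keeps one side of a break.

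\begin{definition}[Unique shape assembly with bounded garbage]
A system \emph{uniquely produces} a shape with garbage bound $c$ if every producible assembly $A$ with more than $c$ tiles satisfies $A\to B$ for some terminal assembly $B$ of that shape.\footnote{The formal sentence in the arXiv version of~\cite{LSW} has the size inequality reversed. We follow the sentence preceding it, which exempts the constant-size assemblies.}
\end{definition}

\subsection{Descriptional Complexity}

Fix a universal Turing machine $U$. For a finite connected $S\subset\mathbb Z^2$, let $K(S)$ be the length of a shortest binary program on which $U$ lists the points of a translate of $S$. The \emph{scaling} $S^r$ replaces each point of $S$ by an $r\times r$ block.

\section{Construction Overview}\label{sec:overview}

The grid graph of $S^2$ has a Hamiltonian cycle~\cite{Sum}. To obtain one, start with the $4$-cycle in each $2\times2$ block. For each edge of a spanning tree of $S$, replace the facing sides of the two blocks by the two edges between them. Each replacement merges two cycles.

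Open the cycle to get a Hamiltonian path $v_0,\dots,v_{k+1}$ of $S^2$ that ends at a westmost point. This path can be continued west forever without meeting itself. Let $d_i$ be the direction from $v_i$ to $v_{i+1}$, and put $w=d_1\cdots d_k$. We make all choices by a fixed algorithm, so $w$ is computable from a list of the points of $S$. Each $v_i$ will become an $11\times11$ cell, giving $S^{22}$.

\paragraph{Process Overview:}
\begin{enumerate}
\item \textbf{Guess.} Starting from a \emph{seed} cell, \emph{rails} and \emph{braces} grow a self-avoiding path of cells. \emph{Input} gadgets write a program for $S$ along it, and a \emph{cap} closes its far end.
\item \textbf{Check.} \emph{Forward} and \emph{backward} gadgets sweep over the path, each reading one gadget of the previous sweep. They simulate a machine that accepts, at cell $k$, only if the directions begin with $w$.
\item \textbf{Lock.} Everything beyond cell $k$ falls off. A \emph{lock} reads the accepting state, fills the last cell, and holds the assembly together.
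\end{enumerate}
Until a lock attaches, the assembly can always be taken apart down to the seed.

\section{Path Verification}\label{sec:verify}

\paragraph{The Machine.}
Put $K=K(S)$, which we may assume is at least $2$, and $\ell=\lceil\frac14\log_2K\rceil$. Split a shortest program for $S$ into $m=\lceil K/\ell\rceil$ blocks $p_1,\dots,p_m$ of at most $\ell$ bits. Let $p_j$ be blank for $j>m$.

The machine $M$ has one tape, with squares $1,2,\dots$. Given a sequence of directions $c_1c_2\cdots$, it starts on square $1$ with the symbol $(c_j,p_j)$ on each square $j$. It first copies the program to a binary work track, holding one block at a time in its state. It then runs $U$, computes $w$, and compares $w$ with $c_1\cdots c_k$. If they agree, it enters its accepting state on square $k$ and halts. Otherwise it never accepts. The head moves at every step and never falls off the left end. Everything after the copying is a fixed algorithm, so $M$ has $O(2^\ell)$ states and symbols.

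\paragraph{Sweeps.}
A \emph{letter} is a tape symbol $a$, or a pair $(a,q)$ that marks the head in state $q$. A \emph{sweep} rewrites a finite word one letter at a time, going forward (toward larger indices) or backward. It holds a \emph{carry}, which starts empty.
\begin{itemize}
\item With an empty carry at $(a,q)$, if $M$ moves in the direction of the sweep, it writes $M$'s new symbol and takes $M$'s new state as its carry.
\item With carry $q$ at a symbol $a$, it writes $(a,q)$ and empties the carry.
\item Otherwise it changes neither the letter nor the carry.
\end{itemize}
There are $O(8^\ell)=O(K^{3/4})$ pairs of a carry and a letter.

Given $c_1\cdots c_n$, let \emph{row} $0$ be the first $n-1$ letters of the initial configuration of $M$. Obtain row $s+1$ from row $s$ by a backward sweep if $s$ is even, and by a forward sweep if $s$ is odd.

\begin{lemma}\label{lem:rows}
(a) If letter $j$ of some row has the accepting state, then $j=k$ and $c_1\cdots c_k=w$. (b) If an infinite sequence $c_1c_2\cdots$ begins with $w$, then for all large $n$ some even row has the accepting state.
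\end{lemma}

\begin{proof}
Until a carry is lost off the end of the word, each row shows the first $n-1$ squares of a configuration of $M$. One of any two consecutive sweeps performs the next move, if there is one. After a carry is lost, no row has a head. This gives (a). For (b), take $n$ beyond every square that $M$ visits, and note that later sweeps copy an accepting row.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

\paragraph{Cells and Tracks.}
A \emph{cell} is an $11\times11$ block with an \emph{entry} side and a different \emph{exit} side, so there are twelve \emph{kinds} of cell. In a cell entered from the west, the \emph{level} of $(x,y)\in\{1,\dots,11\}^2$ is
\[
y\quad\text{(exit east)},\qquad \max(x,y)\quad\text{(exit south)},\qquad \min(y,12-x)\quad\text{(exit north)}.
\]
The other kinds are rotations of these. The positions of level $j$ form a path, \emph{track} $j$, from a position $e_j$ on the entry side to a position $f_j$ on the exit side. When one cell follows another, $f_j$ of the first faces $e_j$ of the second. Track $6$ contains the center. Let $g,g'$ be the two positions on track $3$ just before $f_3$, with $g$ next to $f_3$.

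\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.3]
\begin{scope}
\fill[gray!60] (0,0) rectangle (11,6);
\fill[gray!20] (0,0) rectangle (11,3);
\fill[gray!60] (0,2) rectangle (1,3);
\draw[gray,very thin] (0,0) grid (11,11);
\draw[very thick] (.5,5.5)--(10.5,5.5)--(10.5,3.5)--(.5,3.5)--(.5,2.5);
\draw[very thick] (.5,.5)--(10.5,.5)--(10.5,2.5);
\draw[very thick] (.5,8.5)--(10.5,8.5)--(10.5,6.5);
\end{scope}
\begin{scope}[shift={(15,0)}]
\fill[gray!60] (0,0) rectangle (6,6);
\fill[gray!20] (0,0) rectangle (3,3);
\fill[gray!60] (0,2) rectangle (1,3);
\draw[gray,very thin] (0,0) grid (11,11);
\draw[very thick] (.5,5.5)--(5.5,5.5)--(5.5,.5)--(3.5,.5)--(3.5,3.5)--(.5,3.5)--(.5,2.5);
\draw[very thick] (.5,.5)--(2.5,.5);
\draw[very thick] (8.5,.5)--(10.5,.5)--(10.5,10.5)--(.5,10.5)--(.5,7.5)--(7.5,7.5)--(7.5,.5)--(6.5,.5);
\end{scope}
\begin{scope}[shift={(30,0)}]
\fill[gray!20] (0,0) rectangle (11,11);
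\fill[gray!60] (0,3) rectangle (8,11);
\fill[white] (0,6) rectangle (5,11);
\fill[gray!60] (0,2) rectangle (1,3);
\draw[gray,very thin] (0,0) grid (11,11);
\draw[very thick] (.5,5.5)--(5.5,5.5)--(5.5,10.5)--(7.5,10.5)--(7.5,3.5)--(.5,3.5)--(.5,2.5);
\draw[very thick] (.5,.5)--(10.5,.5)--(10.5,10.5)--(8.5,10.5);
\draw[very thick] (.5,8.5)--(2.5,8.5)--(2.5,10.5)--(4.5,10.5);
\end{scope}
\end{tikzpicture}
\caption{Cells entered from the west, with exits east, south, and north. Each holds a brace (light), a rail (dark), and a data gadget (white). Lines show the bodies. The middle data gadget is backward, and the other two are forward.}
\label{fig:cells}
\end{figure}

\paragraph{The Common Design.}
A \emph{gadget} fills a region of a cell, with a tile type of its own at every position. It is held together by a spanning tree of strength-$20$ glues, each used nowhere else. Apart from the seed, each gadget has the following outward glues, called \emph{plugs}:
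\begin{center}
two \emph{supports}, of strengths $5$ and $4$;\qquad a \emph{trigger}, of strength $1$;\qquad a \emph{tail}, of strength $-1$.
\end{center}
The one exception is that the lock has no tail. The matching glues on other gadgets are \emph{sockets}. The \emph{body} of a gadget is the path in its tree between its two supports.

Table~\ref{tab:gadgets} and Figure~\ref{fig:cells} give the geometry. Each region remains connected when its tail tile is deleted, so we can choose a tree that contains the listed body and has the tail tile as a leaf. Input, forward, and backward gadgets are called \emph{data} gadgets, and their strength-$4$ support is their \emph{link}. Caps and locks are made for the four straight kinds of cell. The other gadgets in the table are made for all twelve kinds.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|cccc|}
\hline
Gadget & Region & Body & $5$ & $4$ & $1$ & $-1$\\
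\hline
rail & tracks 4--6 and $e_3$ & track 6, $f_5$, track 4, $e_3$ & $e_6$ & $e_3$ & $e_4$ & $e_5$\\
brace & tracks 1--3 except $e_3$ & track 1, $f_2$, $f_3$ & $e_1$ & $f_3^*$ & $g^*$ & $g'^*$\\
input & tracks 7--11 & track 9, $f_8$, $f_7$ & $f_7^*$ & $e_9$ & $e_8$ & $e_7$\\
forward & tracks 7--11 & track 9, $f_8$, $f_7$ & $f_7^*$ & $e_9$ & $f_{10}$ & $f_{11}$\\
backward & tracks 7--11 & $f_9,f_{10}$, track 11, $e_{10},e_9$, track 8, $f_7$ & $f_7^*$ & $f_9$ & $e_8$ & $e_7$\\
cap & whole cell & as for the rail & $e_6$ & $e_3$ & $e_8$ & $e_7$\\
lock & whole cell & as for the rail & $e_6$ & $e_3$ & $e_8$ & none\\
\hline
\end{tabular}
\caption{The gadgets and their plugs, listed by strength. A starred plug faces the rail of its own cell, in the direction parallel to the exit side. Any other plug lies on the entry side ($e_j$) or the exit side ($f_j$).}
\label{tab:gadgets}
\end{table}

\paragraph{Sockets.}
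A rail has sockets opposite the four starred plugs. All other sockets lie on an entry or exit side:
\begin{center}
rail: $f_4,f_5,f_6$;\quad brace: $f_1,f_3$;\quad input and forward: $f_7,f_8,f_9$;\quad backward: $e_9,e_{10},e_{11}$;\quad cap: $e_9$.
\end{center}
The \emph{seed} fills a straight cell with exit direction $d_0$. It has no plugs, and its exit side has the sockets of a rail, a brace, and an input gadget. Its tree contains the ring of boundary tiles, cut open between $f_3$ and $f_4$, and this path is its body.

\paragraph{Glue Names.}
The glue of a plug is determined by its entry in the table, its position in the rotated cell, and a \emph{name}. A socket carries the glue of the plug meant to face it. Hence every bond between gadgets joins a plug to a socket and aligns their cells. Starred plugs are named by the kind of their cell. The other plugs of levels $1$--$6$ have no name.

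For a data gadget, cap, or lock, the trigger and tail share a name, which the gadget \emph{reads}. The trigger socket and tail socket of a data gadget also share a name, which it \emph{shows}. These names are pairs of a \emph{tag} and a letter. Row $0$ has tag $0$, and rows $1,2,3,4,5,\dots$ have tags $1,2,3,4,1,\dots$. Thus tag $t$ is followed by $t^+=(t\bmod4)+1$.
\begin{itemize}
\item The seed has link socket $\vdash$ and shows a special name $\#$.
\item Input gadget $j$, for $1\le j\le m+1$, has link $j$ (or $\vdash$ if $j=1$) and link socket $\min(j+1,m+1)$. It shows $(0,\sigma)$, where $\sigma$ is the initial letter of square $j$ when $c_j$ is the exit direction of its own cell. The gadgets offering its link show at most eight different names, and there is one version of it reading each.
\item Suppose a sweep turns carry $\kappa$ and letter $\sigma$ into $\kappa'$ and $\sigma'$. Let $t$ be any odd tag if the sweep is forward, and any even tag if it is backward. Then there is a gadget of that direction that has link $(t,\kappa)$, reads $(t,\sigma)$, shows $(t^+,\sigma')$, and has link socket $(t,\kappa')$. If $\kappa$ is empty, a second version has link $\vdash$ (forward) or $\dashv$ (backward).
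\item There is a cap reading each name with tag $0$. Its link socket is $\dashv$.
\item There is a lock reading each name with an even tag and the accepting state.
\end{itemize}
Let $T_S$ be the set of tile types of all these gadgets. Each gadget has at most $121$ tiles, so
\begin{equation}\label{eq:count}
|T_S|=O(m+8^\ell)=O(K/\log K).
\end{equation}

\section{Attachment and Detachment}\label{sec:reactions}

Set $\tau=10$. A \emph{fragment} is a part of one gadget that is connected by tree edges, possibly the whole gadget. A \emph{snake} is an assembly made of one seed and any number of other gadgets, each present as a fragment containing its body, with the following properties.
\begin{enumerate}
\item[(S1)] The gadgets occupy disjoint regions in a sequence of distinct cells $C_0,C_1,\dots$. The seed is in $C_0$, and each later cell is entered through the exit of the one before.
\item[(S2)] The gadgets can be ordered so that each, except the seed, has both supports bonded to earlier gadgets, its \emph{parents}.
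\item[(S3)] Each gadget except the seed contains its trigger tile. Either that trigger is bonded, or the gadget also contains its tail.
\end{enumerate}
The parents of a rail, cap, or lock are the rail and brace of the previous cell. Those of a brace are the previous brace and its own rail. Those of a data gadget are its own rail and the neighbor met by its link. In $C_0$ the seed plays all of these roles. We need three facts, which can be read off from Section~\ref{sec:gadgets}.
\begin{enumerate}
\item[(F1)] The two supports of a gadget cannot bond to the same gadget, unless that gadget is the seed. No two gadgets can support each other.
\item[(F2)] A trigger and its tail lie side by side, and so do their sockets, which always lie on a body. So if both plugs are present and face a gadget that has its body, they bond together or not at all, for a net strength of $0$.
\item[(F3)] A gadget has at most two trigger sockets and at most two tail sockets.
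\end{enumerate}

\begin{lemma}[Attachment]\label{lem:attach}
Suppose that $A$ and $B$ combine, and that each is a fragment or a snake. Then one of them is a fragment. Either its tiles join a gadget already present in the other, or it joins a snake as a new gadget, with both supports and its trigger bonded. The result is a fragment or a snake.
\end{lemma}

\begin{proof}
If a tree glue bonds $A$ to $B$, they contain parts of the same gadget in the same place. They cannot both contain its body, so one of them is a fragment, and its tiles join that gadget. From now on, suppose that every bond between $A$ and $B$ joins a plug to a socket.

First let both be fragments. If neither belongs to the seed, (F1) allows one support bond and two trigger bonds, for a total of at most $7$. If one belongs to the seed, all three positive plugs of the other must bond to it. That other gadget is a rail, since caps and locks do not read $\#$ and the rest have a starred support. A rail uses the sockets $f_3$ and $f_4$, so the seed fragment contains its body and is a snake.

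We may therefore assume that $A$ is a snake. Its only free plugs are triggers together with their tails. By (F2), these contribute $0$ against gadgets that have their bodies, so $B$ is not a snake. If $B$ lacked its body, it would lack a support, and by (F3) the total would be at most $5+1+2$. So $B$ has its body, and the total reaches $10$ only if both of its supports and its trigger bond.

It remains to check (S1). A brace or data gadget lies in the cell of the rail that it meets, and is of the same kind. Its region was empty, because the rail's socket was uncovered. A rail, cap, or lock lies across the exit of some $C_i$, and its body contains both the center and a boundary tile of its cell. The boundary of $C_0$ is occupied, and so is the center of every other cell in use. Hence the cell is new, and $C_i$ was the last cell.
\end{proof}

\begin{lemma}[Detachment]\label{lem:detach}
Fragments are stable. In a snake, a cut of strength less than $10$ separates one gadget from the rest. That gadget has no children, and each trigger bond it takes part in is cancelled by a tail. The rest is a snake.
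\end{lemma}

\begin{proof}
The only bonds within a fragment are tree bonds, so fragments are stable. In a snake, each negative bond is accompanied by a trigger bond between the same two gadgets, by (S3) and (F2). So the bonds between two gadgets that the cut does not split contribute a nonnegative amount. A gadget that is split contributes at least $20-3$, even after paying for all of its negative bonds. Hence a cut of strength less than $10$ splits no gadget.

Let $Z$ be the set of gadgets on the side away from the seed. The earliest member of $Z$ has both parents outside $Z$, which contributes $9$. If $Z$ had a second-earliest member, then by (F1) it would have a parent outside $Z$, contributing at least $4$ more. So $Z$ is a single gadget. A child or an uncancelled trigger bond would again bring the total to at least $10$. Removing such a gadget preserves (S1)--(S3).
\end{proof}

Single tiles are fragments, so by induction \emph{every producible assembly is a fragment or a snake}. Conversely, the following moves are available to a snake.
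\begin{description}
\item[Complete.] Add all missing tiles of its gadgets, following their trees. Each tile binds with strength at least $20-1$.
\item[Add.] If a gadget's region is empty and its supports and trigger would meet their sockets, attach it without its tail tile. This fragment is producible, and it binds with strength $5+4+1$.
\item[Remove.] If there is no lock, complete the snake and break off any childless gadget other than the seed. Every trigger bond is now cancelled, so the cut has strength $9$. Both sides are connected by positive bonds.
\end{description}

\section{Constant Scaled Shapes}\label{sec:shapes}

\begin{theorem}
For every finite connected shape $S$, there is a 2HAM system $(T_S,10)$ with negative glues and $|T_S|=O(K(S)/\log K(S))$ that uniquely produces $S^{22}$ with garbage bound $121$. Moreover, every combination and every break involves an assembly of at most $121$ tiles.
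\end{theorem}

\begin{proof}
The tile count is~\eqref{eq:count}, and the last assertion follows from Lemmas~\ref{lem:attach} and~\ref{lem:detach}. Every producible assembly with more than $121$ tiles is a snake. We show that each producible snake can grow into a terminal assembly of shape $S^{22}$, always keeping the side of a break that contains the seed.

\smallskip
\textbf{Sweeps are computed correctly.}
The links arrange the data gadgets of a snake in two stacks. The \emph{near stack} starts at the seed and consists entirely of input gadgets or entirely of forward gadgets. The \emph{far stack} starts at the cap and consists of backward gadgets.

Suppose there is a cap in $C_{n+1}$. All rails are its ancestors, so the exit directions $c_1\cdots c_n$ stay fixed while it is present. They define the rows of Section~\ref{sec:verify}. Identify row $0$ with the input gadgets in $C_1,\dots,C_n$. Identify each later row with the gadgets that write it, in the order of its sweep. Letter $j$ lies in $C_j$ for an even row and in $C_{j+1}$ for an odd row. We claim that, while the cap is present,
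\begin{quote}
the near stack is an initial segment of an even row $s$, and the far stack is an initial segment of an odd row $s'$; if both are nonempty, then $s=0$ or $|s-s'|=1$.
\end{quote}
When the cap attaches, it reads tag $0$ and the far stack is empty, so the claim holds. Removing a gadget preserves the claim. So does adding an input gadget, since then $s=0$.

A new forward or backward gadget reads the top of the opposite stack, which belongs to some row $u$. If the gadget starts its own stack, it has an empty carry and is the first gadget of row $u+1$. Otherwise it extends a stack of some row $r\ge1$, and its link forces it to read the tag of row $r-1$. By the claim, $u\in\{0,r-1,r+1\}$, and among these rows only $r-1$ has that tag. The gadget thus receives the correct carry and the correct letter, so it is the next gadget of row $r$. This proves the claim.

\smallskip
\textbf{A snake with a lock grows into the target.}
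The lock reads a forward gadget $X$ that shows the accepting state. When $X$ attached, it read a backward gadget, so a cap was present. By the claim and Lemma~\ref{lem:rows}(a), $X$ lies in $C_k$, and the first $k$ exit directions were $w$. These directions have not changed, because their rails are ancestors of $X$. The lock is therefore in $C_{k+1}$, and the cells of the snake are exactly those of $v_0,\dots,v_{k+1}$.

Every region of these cells holds the lock, $X$, or an ancestor of one of them. Completing the snake thus gives the shape $S^{22}$. Only the lock and $X$ are childless, and they share a trigger bond that has no tail. By Lemma~\ref{lem:detach}, the completed snake is stable. It has no missing tile and no empty region, and the lock has no sockets. By Lemma~\ref{lem:attach}, it is terminal.

\smallskip
\textbf{A snake without a lock can acquire one.}
Remove its gadgets in the reverse of the order in (S2), leaving the seed. Add rails and braces along $v_1,\dots,v_{k+1}$ and onward to the west, up to a cell $C_n$ with $n$ large enough for Lemma~\ref{lem:rows}(b). Add input gadgets in $C_1,\dots,C_n$, add a cap, and remove the input gadget in $C_n$.

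Exactly one data region, the \emph{gap}, is now empty. Repeatedly add the next gadget of the current sweep in the gap, and remove the gadget that it has read. The latter is the top of its stack, so it is childless. Each such step moves the gap by one cell. When the gap reaches $C_1$ or $C_n$, a row is finished and the next sweep begins.

Stop after an even row that has the accepting state. The far stack is then empty, so we can remove all gadgets beyond $C_k$, children before parents. The gadget in $C_k$ shows the accepting state, and the cell of $v_{k+1}$ is empty. Add the lock.
\end{proof}

\section{Conclusion}

One form of detachment suffices for optimal shape assembly at constant scale: a gadget may leave when nothing rests on it. This rule rewrites the tape, retracts wrong guesses, and clears the workspace, and the tape that remains is the shape itself.

We have made no attempt to bound the assembly time. It would be interesting to find an equally short proof in which no work is ever lost, or one that also applies when unstable assemblies must break before they can combine.

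\end{document}
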